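# Electrodisintegration of Deuteron into Dark Fermion and Proton: Exact Cross Section and Experimental Upper Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reconsider the reaction $e^-+d\to\chi+p+e^-$, suggested by Ivanov *et al.* (arXiv:1807.04604) as a test of the decay $n\to\chi+\nu_e+\bar\nu_e$, which could explain the neutron lifetime anomaly. We derive the triple-differential cross section for polarized electrons of any energy, to all orders in strong interactions. Close to threshold it equals one eighth of the published expression. We then show that existing data bound the coupling constant $\zeta$ of this reaction, for which the published predictions use $723$ and $2.8\times10^6$. The SNO+ limit on invisible neutron decay gives $\zeta<37$ for a mediator heavier than 1 GeV. Electron–deuteron scattering at SLAC gives $\zeta<17$ for a contact interaction. If the interaction is still local at 34 GeV, data on $e^+e^-$ annihilation give $\zeta\lesssim2.5\times10^{-4}$, which rules out this explanation of the anomaly for every mass of $\chi$.

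## I. Introduction

In 2018 Fornal and Grinstein [1] pointed out that the 1% difference between the beam and bottle values of the neutron lifetime would be explained if the neutron sometimes decayed into a dark fermion $\chi$. Nuclear stability confines the mass difference $\Delta=m_n-m_\chi$ to $0<\Delta<1.665$ MeV. Searches for $n\to\chi+\gamma$ [2] and $n\to\chi+e^-+e^+$ [3, 4] found no signal.

Ivanov *et al.* [5] then noticed that a coupling to the whole lepton doublet escapes these searches for $\Delta<2m_e$, where only $n\to\chi+\nu_e+\bar\nu_e$ is open. As a test they proposed the reaction $e^-+d\to\chi+p+e^-$ close to threshold, to be recognized by a missing neutron [6]. At fixed branching ratio its cross section grows as $\Delta^{-5}$. Their predictions refer to $\Delta=0.12$ MeV and $\Delta=0.023$ MeV, and to a mediator with a mass of about 1 GeV or more.

As far as we know, the only laboratory constraint on this region has been the limit of 0.27% on the exotic branching ratio, inferred from the neutron $\beta$ decay [7] (see [8] for a review). That limit can be relaxed by a Fierz interference term [9]. The neutron-star constraint [10] can be evaded by a repulsion between dark fermions [11]. Here we obtain bounds that do not weaken as $\Delta\to0$. They rest on the fact that $\chi$ is pointlike and has no strong interactions, so that the transition $n\to\chi$ has no nucleon form factor, no final-state interaction and no Pauli blocking.

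Several ingredients are borrowed. Spectral functions are standard in quasielastic scattering [12]. Nucleon disappearance induced by halo dark matter has been studied in [13–15], and Aghaie and Strumia [15] read the SNO+ result as a limit on it. We do the same with atmospheric neutrinos, whose flux is measured. Strumia [13] noted, for $n\to\chi\chi\chi$, that the quark-level operator has dimension nine and must be reconciled with collider data. The spectral density of three-quark currents goes back to Ioffe [16].

We proceed in the following order. In section II we calculate the cross section. In sections III, IV and V we apply the result to the deuteron at large momentum transfer, to oxygen and to $e^+e^-$ annihilation. In section VI we return to the threshold region, state what remains open and propose a more sensitive observable. The Appendix contains the proofs of two inequalities.

## II. Triple-differential cross section for reaction $e^-+d\to\chi+p+e^-$ to all orders in strong interactions

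The effective interaction of Refs. [5, 6] is

$$
{\cal L}=-\frac{G}{\sqrt2}\,[\bar\psi_\chi\gamma_\mu(h_V+h_A\gamma^5)\psi_n]\,[\bar\Psi_e\gamma^\mu(1-\gamma^5)\Psi_e]+{\rm h.c.},\tag{1}
$$

where $G=G_FV_{ud}$ and $\Psi_e=(\psi_{\nu_e},\psi_e)$. We introduce $g_{L,R}=h_V\mp h_A$ and

$$
H=|h_V|^2+3|h_A|^2=|g_L|^2+|g_R|^2-{\rm Re}(g_Lg_R^*)=(1+3g_A^2)\,\zeta .\tag{2}
$$

Here $\zeta$ is the constant $\zeta^{(\rm dm)}$ of Ref. [6]. For $g_A=1.2764$ and $V_{ud}=0.9737$ we have

$$
G^2H=7.59\times10^{-10}\,\zeta\ {\rm GeV^{-4}}=2.96\times10^{-37}\,\zeta\ {\rm cm^2/GeV^2}.
$$

With $\Delta$ in MeV, the branching ratio and the value of $\zeta$ required by the anomaly are [5]

$$
{\rm BR}(n\to\chi\nu_e\bar\nu_e)=0.54\,\zeta\Delta^5,\qquad \zeta=\frac{0.018}{\Delta^5}.\tag{3}
$$

To allow for a vector mediator of mass $M$ we multiply the amplitude by $F=M^2/(M^2+Q^2)$. Here $Q^2=-(k-k')^2$, and $k$, $k'$ are the initial and final lepton momenta. The longitudinal part of the propagator gives a term proportional to the lepton mass, which we omit. Eq. (1) itself corresponds to $F=1$. We work to lowest order in $G$ and without radiative corrections.

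For any target $T$ at rest, the amplitude of $\ell+T\to\ell+\chi+X$ is

$$
{\cal M}=-\sqrt2\,GF\,[\bar u_\chi\gamma_\mu(g_LP_L+g_RP_R)\langle X|\psi_n(0)|T\rangle]\,[\bar u(k')\gamma^\mu P_Lu(k)],\tag{4}
$$

with $P_{L,R}=(1\mp\gamma^5)/2$. All strong interactions are contained in the matrix element of $\psi_n$. Averaging over target spins, we define

$$
S(p)=\frac1{2m_T}\sum_X\delta^{(4)}(P_T-P_X-p)\,\langle X|\psi_n(0)|T\rangle\langle T|\bar\psi_n(0)|X\rangle=\hat w+c,\tag{5}
$$

where $\hat w=\gamma_\mu w^\mu$. The last form follows from Lorentz, P and T invariance, and $w$ is a combination of $P_T$ and $p$.

For an electron with polarization four-vector $s_e$ one has $P_Lu\bar uP_R=P_L\hat\kappa$, with $\kappa=(k-m_es_e)/2$. For a neutrino $\kappa=k$. The product of the two Dirac traces then equals $16\Lambda$, where

$$
\Lambda(w,c)=|g_L|^2(w\cdot\kappa)(k_\chi\cdot k')+|g_R|^2(w\cdot k')(k_\chi\cdot\kappa)-{\rm Re}(g_Lg_R^*)\,c\,m_\chi\,(\kappa\cdot k').\tag{6}
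$$

For an antineutrino $g_L$ and $g_R$ are interchanged. The cross section is

$$
d\sigma=\frac{16G^2}{|\vec k|}\int d^4p\;F^2\,\Lambda(w,c)\,d\Phi_2(k+p;k',k_\chi),\tag{7}
$$

where $d\Phi_2$ is the invariant two-body phase space.

For the deuteron, with a proton of energy $E_p$ and momentum $\vec k_p=-\vec p$ in the final state, Eq. (5) becomes

$$
S=(2\pi)^{-3}\,\delta(p^0-m_d+E_p)\,(\hat w_d+c_d).
$$

Let $W$ be the invariant mass of the $\chi p$ pair, and let $k^*\vec n$ be the proton momentum in its rest frame. The phase space of the pair is $k^*d\Omega_{\vec n}/16\pi^2W$, and that of the electron is $|\vec k'|dE'd\Omega_e/16\pi^3$. Hence

$$
\frac{d^5\sigma}{dE'\,d\Omega_e\,d\Omega_{\vec n}}=\frac{G^2F^2}{8\pi^5}\,\frac{|\vec k'|}{|\vec k|}\,\frac{k^*E_p}{W}\;\Lambda(w_d,c_d).\tag{8}
$$

This holds for any energy and polarization of the electron. The deuteron enters only through $c_d$ and the two components of $w_d$. These are three functions of the single variable $|\vec k_p|$, bilinear in the covariant $dnp$ vertex [17].

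For numerical work we keep the positive-energy part of the bound neutron field,

$$
w=\frac{P(p)}{4\tilde E}\,\tilde p,\qquad c=\frac{P(p)}{4\tilde E}\,m_n,\qquad \tilde p=(\tilde E,\vec p\,),\quad \tilde E=\sqrt{m_n^2+\vec p^{\,2}}.\tag{9}
$$

Here $P(p)\ge0$ is the usual spectral function, normalized to the number of neutrons. In $w_d$ and $c_d$ it is replaced by the momentum distribution $n_d=|\Phi_S|^2+|\Phi_D|^2$, with $\int n_d\,d^3k_p/(2\pi)^3=1$. For unpolarized electrons and slow nucleons Eq. (8) reduces to

$$
\frac{d^5\sigma}{dE'\,d\Omega_e\,d\Omega_{\vec n}}=\frac{G^2HF^2}{128\pi^5\beta_e}\,m_p\,|\vec k'|E'\,k^*\,n_d(\vec k_p)\Big(1+a^{(\rm dm)}\frac{\vec k\cdot\vec k'}{EE'}\Big),\tag{10}
$$

where $\beta_e=|\vec k|/E$ and $a^{(\rm dm)}=(|h_V|^2-|h_A|^2)/H$.

Eqs. (14) and (18) of Ref. [6] correspond to $16\pi^5$ in place of $128\pi^5$. Our normalization can be checked independently. Since $dE'=2k^*dk^*/m_p$, we have $\int dE'd\Omega_{\vec n}\,m_pk^*n_d=2(2\pi)^3$. For weak binding Eq. (10) therefore gives

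$$
\frac{d\sigma}{d\Omega_e}=\frac{G^2HF^2}{8\pi^2\beta_e}\,|\vec k'|E'\Big(1+a^{(\rm dm)}\frac{\vec k\cdot\vec k'}{EE'}\Big).
$$

At $F=1$ this is the free-neutron cross section, Eq. (21) of Ref. [5]. The deuteron formula of Ref. [6] is thus too large by a factor of 8.

## III. Electrodisintegration of deuteron at large momentum transfer

At large $Q^2$ the electromagnetic cross section $d\sigma/dQ^2$ falls roughly as $Q^{-12}$, while Eq. (8) contains no nucleon form factor. Electrons from the two processes lie in the same quasielastic peak, because $\Delta$ is far smaller than its width.

We integrate over the peak. Terms linear in $\vec p$ cancel, and the remaining binding corrections are of order $\langle\vec p^{\,2}\rangle/m_n^2\simeq2\%$. With $y=Q^2/2m_nE$, Eq. (7) gives

$$
\frac{d\sigma_\chi}{dQ^2}=\frac{G^2F^2}{8\pi}\Big[|g_L|^2+(1-y)^2|g_R|^2-\frac{m_ny}{E}\,{\rm Re}(g_Lg_R^*)\Big].\tag{11}
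$$

Rock *et al.* [18] measured this peak at SLAC, at $Q^2=10\ {\rm GeV^2}$ and $E=21$ GeV. There $(1-y)^2=0.557$ and $m_ny/E=0.011$. Subtracting $0.46H$ from the bracket leaves

$$
0.54\,|g_L|^2+0.097\,|g_R|^2+0.449\,{\rm Re}(g_Lg_R^*).
$$

This form is non-negative, since $4\times0.54\times0.097>0.449^2$. Thus, for all $h_V$ and $h_A$,

$$
\frac{d\sigma_\chi}{dQ^2}\ge1.39\times10^{-11}\,\zeta F^2\ {\rm GeV^{-4}}.
$$

At the same kinematics the Rosenbluth formula, with $G_M^p=0.011$ [19] and $G^p_E=G^p_M/\mu_p$, gives $d\sigma_p/dQ^2=4.9\times10^{-10}\ {\rm GeV^{-4}}$. Hence

$$
\frac{\sigma_\chi}{\sigma_p}\ge0.028\,\zeta F^2.\tag{12}
$$

Only the electron was detected in Ref. [18], so the quantity reported as $\sigma_n/\sigma_p$ is really $(\sigma_n+\sigma_\chi)/\sigma_p$. It decreases with $Q^2$, and at $10\ {\rm GeV^2}$ it lies well below the form-factor scaling value $(\mu_n/\mu_p)^2=0.47$. We use only this fact and $\sigma_n\ge0$, and obtain

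$$
\zeta\,F^2(10\ {\rm GeV^2})<17.\tag{13}
$$

This bound comes from the reaction $e^-+d\to\chi+p+e^-$ itself and does not use the neutrino part of Eq. (1).

## IV. Neutrino-induced disappearance of neutrons $\nu_e+{}^{16}{\rm O}\to\chi+{}^{15}{\rm O}^*+\nu_e$

When an atmospheric $\nu_e$ or $\bar\nu_e$ converts a bound neutron, both outgoing fermions escape and only the de-excitation of the hole state is visible. This is the signature for which SNO+ found [20]

$$
\tau(n\to{\rm inv})>9.0\times10^{29}\ {\rm yr}\quad(90\%\ \text{credibility}).\tag{14}
$$

That analysis populates each hole state at the rate $1/\tau$ times its spectroscopic strength. We adopt the same strengths. It then suffices to bound from below the conversion rate per unit strength.

For the hole states we assume a removal energy $m_n-p^0\le50$ MeV, $\langle\vec p^{\,2}\rangle\le0.04\ {\rm GeV^2}$, and negligible strength above $|\vec p\,|=0.55$ GeV. The 6.18 MeV level, which dominates the signal, has a removal energy of 22 MeV and, in the oscillator model, $\langle\vec p^{\,2}\rangle\simeq0.033\ {\rm GeV^2}$.

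In the Appendix we prove from Eqs. (7) and (9) that $\bar\sigma=(\sigma_\nu+\sigma_{\bar\nu})/2$ obeys

$$
\bar\sigma(E)\ge\frac{G^2H}{18\pi}\,\frac{E\,u(E)}{0.961},\qquad 
u(E)=\frac{\bar b^{\,3}}{E^2\,(0.883+\bar b+3.22E^2/M^2)},\tag{15}
$$

where $\bar b=1.779E-0.1315$ and all quantities are in GeV units. The inequality holds for all $h_V$ and $h_A$ and for any shape of the momentum distribution.

For the direction-averaged flux $J(E)$ of $\nu_e+\bar\nu_e$ we adopt the values in Table I. They are chosen about 20% below the spectrum at Kamioka [21, 22], to cover its uncertainty. The flux at Sudbury is higher, because the geomagnetic cutoff is lower, and we take no credit for this.

**Table I.** Adopted flux, in $10^{-2}\ {\rm GeV\,cm^{-2}s^{-1}sr^{-1}}$, and the function $u$, in ${\rm GeV^2}$, at the centres of bins of width 0.2 in $\log_{10}E$.

| $E$ (GeV) | 0.20 | 0.32 | 0.50 | 0.79 | 1.26 | 2.00 | 3.16 | 5.01 | 7.94 |
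|---|---|---|---|---|---|---|---|---|---|
| $E^2J$ | 0.9 | 1.1 | 1.2 | 1.1 | 0.9 | 0.65 | 0.45 | 0.28 | 0.16 |
| $u$, $M=\infty$ | 0.25 | 0.61 | 1.06 | 1.54 | 1.98 | 2.33 | 2.60 | 2.79 | 2.92 |
| $u$, $M=1$ GeV | 0.23 | 0.49 | 0.71 | 0.80 | 0.73 | 0.59 | 0.43 | 0.30 | 0.20 |
| $u$, $M=0.15$ GeV | 0.041 | 0.051 | 0.047 | 0.036 | 0.026 | 0.017 | 0.012 | 0.007 | 0.005 |

Neutrinos and antineutrinos each carry more than 40% of this flux [22]. The rate per neutron therefore satisfies

$$
\Gamma\ge0.8\times4\pi\int dE\,J\,\bar\sigma\ge0.185\,G^2H\int d\ln E\;E^2J\,u .\tag{16}
$$

The bin width is $0.4605$ in $\ln E$. The sums $\sum E^2Ju$ for the three values of $M$ are $9.59$, $3.82$ and $0.232$ in the units of the table. They give

$$
\Gamma/\zeta\ge7.6\times10^{-32},\quad3.04\times10^{-32},\quad1.84\times10^{-33}\ {\rm yr^{-1}},
$$

respectively. Since $u$ increases with $M$, Eq. (14) implies

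$$
\zeta<15\quad(M=\infty),\qquad \zeta<37\quad(M\ge1\ {\rm GeV}),\qquad \zeta<610\quad(M\ge0.15\ {\rm GeV}).\tag{17}
$$

## V. Crossed reaction $e^++e^-\to\chi+{\rm hadrons}$

In QCD the field $\psi_n$ is a three-quark operator. At lowest dimension its left-handed part is

$$
P_L\psi_n=c_1O_1+c_2O_2,\qquad O_{1,2}=\epsilon^{abc}(d^{aT}CP_{R,L}u^b)\,P_Ld^c,\qquad c_1\alpha_N+c_2\beta_N=1,\tag{18}
$$

and the right-handed part is analogous. The constants $\alpha_N$ and $\beta_N$ are the neutron-to-vacuum matrix elements of $O_1$ and $O_2$. Lattice QCD gives $-\alpha_N=\beta_N=0.0144(3)(21)\ {\rm GeV^3}$ at the scale 2 GeV [23]. Evolution to 30 GeV raises their magnitudes by about 20%, and we use $|\alpha_N|,|\beta_N|\le0.02\ {\rm GeV^3}$.

In this section we suppose that Eq. (1), with the field (18), is still valid at the collision energy $\sqrt s\gg m_\chi$. The role of $S(p)$ is now played by the vacuum spectral densities $\rho_{L,R}(p^2)$ of $P_{L,R}\psi_n$, normalized so that the neutron contributes $\delta(p^2-m_n^2)$. In the Appendix we show that at large $p^2$, to leading order in $\alpha_s$ and for all $c_1$ and $c_2$,

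$$
\rho_{L,R}(p^2)\ge\frac{(p^2)^2}{1024\pi^4\,(\alpha_N^2+\frac23\beta_N^2)}\ge\frac{(p^2)^2}{66.5\ {\rm GeV^6}}.\tag{19}
$$

We cross Eq. (6), average over the spins of the leptons with momenta $k_1$ and $k_2$, and add the charge-conjugate final state. With $z=p^2/s$, the angular integral is

$$
\int d\Phi_2\,(p\cdot k_1)(k_\chi\cdot k_2)=\frac{s^2}{96\pi}(1-z)^2\Big(1+\frac z2\Big),
$$

so that

$$
\sigma=\frac{G^2|F|^2s}{12\pi}\int dp^2\,\big(|g_L|^2\rho_L+|g_R|^2\rho_R\big)(1-z)^2\Big(1+\frac z2\Big).\tag{20}
$$

We keep only events with $z\ge1/2$, in which the hadrons carry at least 75% of the collision energy. We use

$$
|g_L|^2+|g_R|^2\ge\tfrac23H,\qquad \int_{1/2}^1z^2(1-z)^2\Big(1+\frac z2\Big)dz=\frac{17}{768}.
$$

Let $\varepsilon$ be the acceptance for these events relative to ordinary hadronic events. Their contribution to the ratio $R=\sigma_{\rm had}/(4\pi\alpha^2/3s)$ is

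$$
\delta R\ge2.0\times10^{-11}\,\varepsilon\,\zeta|F|^2\,(s/{\rm GeV^2})^5.\tag{21}
$$

TASSO found $R$ to be constant between 14 and 36.7 GeV, with the average $4.01$ and a precision of about 5% [24]. Five quark flavours already contribute $11/3$, so $\delta R<1$. At $\sqrt s=34$ GeV this gives

$$
\zeta|F|^2<\frac{2.5\times10^{-5}}{\varepsilon}.\tag{22}
$$

We have not determined $\varepsilon$. For such energetic three-jet events it should be of order one, and below we assume only $\varepsilon\ge0.1$.

For $\Delta<2m_e$ the anomaly requires $\zeta>0.016$, which at $F=1$ contradicts Eq. (22) even for $\varepsilon=0.002$. For $\Delta>2m_e$ the $e^+e^-$ channel at most doubles the dark width, so the anomaly requires $\zeta>0.009/1.665^5=7\times10^{-4}$. This is excluded for $\varepsilon>0.04$.

## VI. Discussion

We have obtained the cross section for $e^-+d\to\chi+p+e^-$ and three independent bounds on its strength. The bounds are collected in Table II. Each of them excludes both values used in Ref. [6], $\zeta=723$ and $\zeta=2.8\times10^6$.

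**Table II.** Upper bounds on $\zeta$, and the mass differences for which the explanation of the anomaly is excluded.

| Data | Assumption | Bound on $\zeta$ | Excluded $\Delta$ |
|---|---|---|---|
| SNO+ | $M\ge0.15$ GeV | 610 | $\le0.12$ MeV |
| SNO+ | $M\ge1$ GeV | 37 | $\le0.21$ MeV |
| SNO+ | $F=1$ | 15 | $\le0.26$ MeV |
| SLAC | $F=1$ | 17 | $\le0.25$ MeV |
| TASSO | local at 34 GeV, $\varepsilon\ge0.1$ | $2.5\times10^{-4}$ | all |

By Eq. (3), the bound $\zeta<37$ limits the branching ratio of $n\to\chi+\nu_e+\bar\nu_e$ to $5\times10^{-4}$ at $\Delta=0.12$ MeV and to $1.3\times10^{-7}$ at $\Delta=0.023$ MeV. The previous limit was $2.7\times10^{-3}$ [7]. The new limits are unaffected by a Fierz term.

We now return to the kinematics of Ref. [6]: $E=50$ MeV, $E-E'=8$ MeV, $\theta_e=40^\circ$, the proton along $\vec q=\vec k-\vec k'$, and $a^{(\rm dm)}=0$. We use the same form of the wave function,

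$$
\Phi_S(\ell)=\frac{\sqrt{8\pi\gamma}\,(1+\gamma/p_0)^{3/2}}{(\gamma^2+\ell^2)(1+\ell^2/p_0^2)},\qquad\gamma=45.7\ {\rm MeV},\quad p_0^2=0.15\ {\rm GeV^2}.\tag{23}
$$

This function has unit norm, whereas the prefactor printed in Ref. [6] gives the norm 0.75. At $\Delta=0.12$ MeV we find $k^*=72.6$ MeV, $|\vec k_p|=88.8$ MeV and $n_d=1.46\times10^{-5}\ {\rm MeV^{-3}}$. Then Eq. (10) gives

$$
16\pi^2\frac{d^5\sigma}{dE'\,d\Omega_e\,d\Omega_{\vec n}}=2.1\times10^{-3}\,\zeta\ \frac{\rm fb}{\rm MeV}.\tag{24}
$$

The coefficient rises by 2% as $\Delta\to0$ and falls at larger $\Delta$.

For $M\ge1$ GeV the quantity (24) is therefore below $0.08$ fb/MeV, whatever the mass of $\chi$. The predictions of Ref. [6] are $9$ fb/MeV and $3.5\times10^4$ fb/MeV, which exceed this ceiling by factors of $10^2$ and $4\times10^5$. Under the assumption of section V the ceiling drops to $6\times10^{-7}$ fb/MeV.

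The ratio of signal to background at this kinematics is of order $G^2H\,|\vec q\,|^4/(4\pi\alpha)^2\sim10^{-13}\zeta$, up to the inelastic form factor of the deuteron. No neutron veto comes near such an inefficiency.

Our results have two limitations.

1. The exclusion of all masses needs locality at 34 GeV. With a local quark vertex, $|F|\ge M^2/(M^2+s)$, and the whole range $\Delta<2m_e$ is excluded for $M>13$ GeV. If there are lighter mediators, the range from the limits in Table II up to about $2m_e$ is not fully excluded here.

2. Like the cross section of Ref. [6], our bounds assume that Eq. (1) applies to a bound neutron. This fails if the coupling arises from $n$–$\chi$ mixing, as in the model in the Appendix of Ref. [6]. The factor $1/(m_n^2-m_\chi^2)$ there is a $\chi$ propagator, which becomes $1/(p^2-m_\chi^2)$ in a nucleus. At the kinematics of Eq. (24) this multiplies the $Z'$-exchange amplitude by about $-0.01$, so that amplitude does not give the predicted signal either.

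For the remaining range we propose a measurement at large $Q^2$ with polarized electrons. For helicity $\lambda=\pm1$ one has $\kappa\simeq(1-\lambda)k/2$, so Eq. (8) vanishes for positive helicity. The dark channel does not interfere with the ordinary one. It therefore shifts the inclusive asymmetry ${\cal A}=(\sigma_+-\sigma_-)/(\sigma_++\sigma_-)$ of the quasielastic peak by

$$
\delta{\cal A}\simeq-\frac{\sigma_\chi}{\sigma_p+\sigma_n},\qquad|\delta{\cal A}|\gtrsim0.019\,\zeta F^2\tag{25}
$$

at the kinematics of section III. No hadron has to be detected.

For $F=1$ and $\Delta<2m_e$ the shift is at least $3\times10^{-4}$, before dilution by inelastic events. The asymmetry from $Z$ exchange is of order $10^{-3}$. Such a measurement could thus cover the rest of the window, assuming locality only up to $Q^2=10\ {\rm GeV^2}$. For lighter mediators, the projected sensitivity of JUNO to invisible neutron decay [25] would improve Eq. (17) by a factor of order 50.

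## Appendix A: Lower bounds on conversion cross section and on three-quark spectral density

### Conversion of a bound neutron

We first fix $p$ in Eq. (9) and define

$$
a=2p\cdot k,\qquad s=p^2+a,\qquad b=s-m_\chi^2,\qquad x=Q^2 .
$$

The assumptions of section IV give $p^2\ge m_n^2/2$, and the stability of the nucleus gives $p^2\le m_\chi^2$. Hence $0<b\le a<s$ whenever the channel is open.

For massless leptons $0\le x\le x_m=ab/s$, and $d\Phi_2=dx/8\pi a$ after averaging over the azimuth. The scalar products are

$$
2k_\chi\cdot k'=b,\qquad2k_\chi\cdot k=a-x,\qquad2\tilde p\cdot k\ge a,\qquad2\tilde p\cdot k'\ge b-x.\tag{A-1}
$$

The two inequalities hold because $\tilde p-p$ has only a positive time component. Averaging Eq. (7) over $\nu_e$ and $\bar\nu_e$ we get

$$
\bar\sigma(p)\ge\frac{G^2}{8\pi E\tilde Ea}\int_0^{x_m}dx\,F^2\big(|h_V|^2W_-+|h_A|^2W_+\big),\tag{A-2}
$$

where

$$
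W_\pm=ab+(a-x)(b-x)\pm2m_nm_\chi x .
$$

We put $x=b\eta$, with $0\le\eta\le a/s<1$. Since $a\ge b$, we have $(a-x)(b-x)\ge ab(1-\eta)^2$. Therefore

$$
\frac1x\int_0^xdx'\,W_\pm(x')\ge ab\Big(2-\eta+\frac{\eta^2}3\pm\eta\,\frac{m_nm_\chi}a\Big).\tag{A-3}
$$

For the upper sign the bracket is at least $4/3$. For the lower sign it is at least

$$
2-\frac{a+m_nm_\chi}{s}=1-\frac{m_nm_\chi-p^2}{s}\ge1-\frac{m_n^2}{2m_\chi^2}>\frac49 .
$$

It follows that the function

$$
K(x)=\int_0^xdx'\Big(|h_V|^2W_-+|h_A|^2W_+-\frac49abH\Big)
$$

is non-negative on $[0,x_m]$. As $F^2$ does not increase with $x$,

$$
\int_0^{x_m}F^2\,dK=F^2(x_m)K(x_m)-\int_0^{x_m}K\,dF^2\ge0 .
$$

The bracket in Eq. (A-2) may thus be replaced by $\frac49abH$. We also have

$$
\int_0^{x_m}F^2dx=\Big(\frac1{x_m}+\frac1{M^2}\Big)^{-1},\qquad\frac1{x_m}\le\frac{m_n^2+b}{b^2},
$$

and so

$$
\bar\sigma(p)\ge\frac{G^2H}{18\pi E\tilde E}\,\frac{b^3}{D(b)},\qquad D(b)=m_n^2+b+\frac{b^2}{M^2}.\tag{A-4}
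$$

It remains to average over $p$. Let $m_*=m_n-50$ MeV, with the $z$ axis along $\vec k$. Then

$$
b\ge b_*=2E(m_*-p_z)+m_*^2-\vec p^{\,2}-m_n^2 .
$$

The function $b^3/D(b)$ is increasing, so we may replace $b$ by $v=\max(b_*,0)$. This also covers the momenta for which the channel is closed. Hölder's inequality gives

$$
\langle v\rangle^3\le\Big\langle\frac{v^3}{D(v)\tilde E}\Big\rangle\,\langle D(v)\rangle\,\langle\tilde E\rangle.\tag{A-5}
$$

The momentum distribution is isotropic, with $\langle\vec p^{\,2}\rangle\le0.04\ {\rm GeV^2}$. In GeV units this yields

$$
\langle v\rangle\ge\langle b_*\rangle\ge\bar b,\qquad
\langle v^2\rangle\le4E^2\Big(m_*^2+\tfrac13\langle\vec p^{\,2}\rangle\Big)\le3.22E^2,\qquad
\langle\tilde E\rangle\le\sqrt{m_n^2+0.04}<0.961 .
$$

Since $t^3/(C+t)$ increases with $t$ for positive $t$ and $C$, Eqs. (A-4) and (A-5) give Eq. (15).

### Spectral density of the three-quark field

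For an operator $O$ we define $\rho$ by

$$
\sum_X(2\pi)^3\delta^{(4)}(p-P_X)\langle0|O|X\rangle\langle X|\bar O|0\rangle=P_L\hat p\,\rho(p^2).
$$

At large $p^2$ the states $X$ are three massless quarks. The left- and right-handed parts of $\psi_n$ do not interfere, because they contain odd and even numbers of left-handed quarks. The operators $O_1$ and $O_2$ do not interfere either, because they contain one and three left-handed quarks.

For $O_1$ the two $d$ quarks have opposite chirality, so there is no exchange term. The colour sum gives 6, and the diquark trace gives $2p_1\cdot p_2=tp^2$. The three-body phase space has volume $p^2/256\pi^3$, the variable $t$ is distributed as $2(1-t)dt$, and $p_3\cdot p/p^2=(1-t)/2$. Hence

$$
2\pi\rho_1=6\,\frac{(p^2)^2}{256\pi^3}\int_0^1dt\,t(1-t)^2,\qquad\rho_1=\frac{(p^2)^2}{1024\pi^4}.\tag{A-6}
$$

This agrees with the density $(p^2)^2/64\pi^4$ of Ioffe's current [16], whose left-handed part is $4O_1$ up to a sign.

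For $O_2$ we label the $u$ quark by 1 and use the helicity spinors

$$
A_3=\langle12\rangle|3\rangle,\qquad A_2=\langle31\rangle|2\rangle,\qquad A_1=\langle23\rangle|1\rangle .
$$

The amplitude is $A_3-A_2$. The three spinors sum to zero by the Schouten identity, and they have equal norms after integration over phase space. Thus $\|A_3-A_2\|^2=3\|A_3\|^2$. With the factor $1/2$ for identical quarks we get $\rho_2=\frac32\rho_1$, and so

$$
\rho_L=\Big(|c_1|^2+\tfrac32|c_2|^2\Big)\rho_1 .
$$

Finally, the Cauchy–Schwarz inequality gives

$$
1=|c_1\alpha_N+c_2\beta_N|^2\le\Big(|c_1|^2+\tfrac32|c_2|^2\Big)\Big(\alpha_N^2+\tfrac23\beta_N^2\Big).\tag{A-7}
$$

The same argument applies to $\rho_R$, which proves Eq. (19).
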